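# Inference on Average Treatment Effect under Sequential Matching with a Fixed Caliper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching on the fly pairs each arriving patient with the nearest unmatched patient within a caliper and gives the two opposite treatments. The existing theory assumes either a constant treatment effect with normal errors or a caliper that shrinks to zero, so the large-sample behaviour of the original design has remained open. We settle this problem for covariate vectors with at least one continuous component. We prove that the empirical distribution of matched covariates has a nonrandom limit and that the difference in means is asymptotically normal. Only second moments of the responses are needed, and the matching distance may be learned from completed pairs. A consistent variance estimator is constructed. We also show that two guarantees of close matching are lost. Whenever the covariate support contains a connected set wider than the caliper, as it does for normal covariates, there are responses for which the design is less efficient than simple randomization and the paired variance estimator is too small. The variance can be inflated by any factor below two, and the size of the paired test can be arbitrarily close to one. We recommend the difference in means with the new variance estimator.

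## 1 Introduction

Suppose that two treatments are compared in a trial whose patients enroll one at a time and are assigned on arrival. Stratified randomization and minimization (Pocock and Simon, 1975) balance discrete covariates, so continuous covariates must first be grouped. Kapelner and Krieger (2014) proposed matching on the fly, which needs no grouping. Unmatched patients are kept in a reservoir. If the nearest neighbour of a new patient in the reservoir lies within a caliper, the two are paired and the new patient receives the opposite treatment. Otherwise the new patient is assigned by a fair coin and joins the reservoir. Later versions allow rematching (Chipman et al., 2023) or learn the distance from the responses (Kapelner and Krieger, 2023).

Kapelner and Krieger (2014) derived their Wald test for fixed covariates, a constant treatment effect and normal homoscedastic errors. Model-free theory is available when the distances within pairs tend to zero. For pairs formed with all covariates in hand, Bai et al. (2022) established asymptotic normality, with a variance no larger than under simple randomization, and showed that the paired $t$-test is conservative. Morrison (2025) carried their limit theorem over to sequential designs with a shrinking caliper, assuming Lipschitz conditional moments and sub-Gaussian responses. He pointed out that the original design falls outside this theory, because its caliper tends to a positive constant.

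With a fixed caliper, the variance depends on who is paired with whom. This is decided by a reservoir that evolves under an estimated distance and grows without bound when the covariates are unbounded. To our knowledge, it has not been known whether the variance has a limit, whether the paired test is valid under heterogeneous effects, or whether the design is always as efficient as simple randomization.

In this paper we answer these three questions. The limit exists, and it yields model-free confidence intervals. The other two answers are negative, and we determine the worst case of each.

The proofs draw on several earlier ideas. The separation of the estimation error into a part centred by the randomization and a part due to effect heterogeneity is used for stratified designs by Bugni et al. (2018) and Ye et al. (2022). The conditional variance for given pairs appears in Kapelner and Krieger (2014) and Morrison (2025, Proposition 1). Non-expansive couplings and erasing sequences of arrivals were developed for matching models with finitely many types by Moyal et al. (2023). The argument that discrepancies cannot meet in a stationary coupling goes back to Liggett (1976).

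## 2 Preliminaries

Let $X\in\mathbb R^p$ be the covariate vector, with distribution $\mu$ and support $S$, and let $Y^{(1)}$ and $Y^{(0)}$ be the potential responses. We write $\varepsilon_i=1$ if patient $i$ is treated and $\varepsilon_i=-1$ otherwise, and $Y_i$ for the observed response. The parameter of interest is
$$\theta=E(Y^{(1)}-Y^{(0)}).$$

For a positive definite matrix $A$, let $\|z\|_A=(z^TAz)^{1/2}$. The design is specified by positive definite matrices $A_1,A_2,\ldots$, scaled so that the caliper is 1. When patient $i$ arrives, the reservoir member $j$ minimizing $\|X_i-X_j\|_{A_i}$ is found, with ties broken by a fixed rule.

- If this distance is at most 1, then $\varepsilon_i=-\varepsilon_j$, the pair is completed, and $j$ leaves the reservoir.
- Otherwise, or if the reservoir is empty, $\varepsilon_i$ is an independent fair sign and $i$ joins the reservoir.

We allow an almost surely finite initial period, determined by the covariates as they arrive, in which all patients join the reservoir. Our conditions are as follows.

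**(C1)** The vectors $(X_i,Y_i^{(1)},Y_i^{(0)})$ are independent copies of $(X,Y^{(1)},Y^{(0)})$, and both potential responses have finite variance.

**(C2)** The matrix $A_i$ is a function of $X_1,\ldots,X_i$ and of the assignments and responses in pairs completed before patient $i$ arrives. Almost surely $A_i\to A$, a nonrandom positive definite matrix.

**(C3)** Some component of $X$ has a continuous conditional distribution given the other components.

Condition (C1) involves no model and no smoothness. Condition (C3) allows any number of categorical covariates alongside one continuous covariate.

The design of Kapelner and Krieger (2014) with tuning parameter $\lambda\in(0,1)$ has $A_i=\widehat\Sigma_i^{-1}/(2q_i)$. Here $\widehat\Sigma_i$ is the sample covariance matrix of $X_1,\ldots,X_i$, and $q_i$ is $p(i-1)/(i-p)$ times the $\lambda$-quantile of $F_{p,i-p}$. Since $q_i$ tends to the $\lambda$-quantile $q$ of $\chi^2_p$, condition (C2) holds with $A=\{2q\,{\rm var}(X)\}^{-1}$ whenever ${\rm var}(X)$ is finite and nonsingular.

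After $n$ arrivals, let $m$ be the number of pairs and $R_n=n-2m$ the size of the reservoir. The pairs are summarized by the measure
$$\nu_n=\frac1n\sum_{\text{pairs }\{i,j\}}\{\delta_{(X_i,X_j)}+\delta_{(X_j,X_i)}\},$$
where $\delta$ denotes a point mass.

## 3 Inference on Average Treatment Effect

We begin with the design itself. All proofs are in the Supplementary Material.

**Theorem 1.** *Assume (C1)–(C3). Almost surely, $R_n/n\to0$ and $\nu_n$ converges weakly to a nonrandom symmetric probability measure $\nu$. This measure has both marginals equal to $\mu$ and is determined by $\mu$ and $A$. For every $g\in L^2(\mu)$, almost surely*
$$\kappa_n(g)=\int g(x)g(x')\,d\nu_n\ \longrightarrow\ \kappa(g)=\int g(x)g(x')\,d\nu .$$

When $g$ has mean zero, $\kappa(g)$ is the covariance of $g$ between the two members of a typical pair. Two such functions matter:
$$f(x)=\tfrac12E(Y^{(1)}+Y^{(0)}\mid X=x)-\tfrac12E(Y^{(1)}+Y^{(0)}),\qquad \tau(x)=E(Y^{(1)}-Y^{(0)}\mid X=x)-\theta .$$

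Let $\widehat\theta$ be the difference between the mean responses of the two arms, computed from all $n$ patients. Under simple randomization, the asymptotic variance of $\sqrt n\,\widehat\theta$ is $\sigma_S^2=2\,{\rm var}(Y^{(1)})+2\,{\rm var}(Y^{(0)})$.

**Theorem 2.** *Assume (C1)–(C3). As $n\to\infty$,*
$$\sqrt n(\widehat\theta-\theta)\xrightarrow{d}N(0,\sigma^2),\qquad \sigma^2=\sigma_S^2-4\kappa(f).$$

Estimating the distance has no first-order effect, since $\sigma^2$ depends on the $A_i$ only through $A$. Because $|\kappa(f)|\le Ef^2(X)\le\sigma_S^2/4$, we have
$$\sigma_S^2-4Ef^2(X)\ \le\ \sigma^2\ \le\ 2\sigma_S^2. \tag{1}$$
The lower bound is the variance under close matching in Bai et al. (2022) and Morrison (2025). Partners are within distance 1, so if $f$ has Lipschitz constant $L$ for $\|\cdot\|_A$, then $\sigma^2$ exceeds the lower bound by at most $2L^2$.

To estimate $\sigma^2$ we use nonoverlapping batches (Carlstein, 1986). Divide the patients, in order of arrival, into blocks $B$ of length $b$, the last possibly shorter. With $\bar Y_{(i)}$ the mean response in the arm of patient $i$, define
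$$\widehat\sigma^2=\frac4n\sum_B\Big\{\sum_{i\in B}\varepsilon_i(Y_i-\bar Y_{(i)})\Big\}^2. \tag{2}$$

For comparison, let $D_1,\ldots,D_m$ be the treated-minus-control differences within pairs, with mean $\bar D$, and let
$$\widehat\sigma_P^2=\frac{n}{m(m-1)}\sum_{k=1}^m(D_k-\bar D)^2 .$$
The paired test of level $\alpha$ rejects $\theta=0$ when $\sqrt n|\bar D|/\widehat\sigma_P>z_{\alpha/2}$.

**Theorem 3.** *Assume (C1)–(C3).*

*(i) If $b\to\infty$ and $b/n\to0$, then $\widehat\sigma^2\to\sigma^2$ in probability.*

*(ii) $\widehat\sigma_P^2\to\sigma_P^2=\sigma^2+\kappa(\tau)$ in probability.*

*(iii) If $X$ is bounded, or if $\tau$ is bounded and $E\|X\|^p<\infty$, then $\sqrt n(\bar D-\widehat\theta)\to0$ in probability.*

Thus $\widehat\theta\pm z_{\alpha/2}\widehat\sigma/\sqrt n$ has asymptotic coverage $1-\alpha$ whenever $\sigma>0$. Under the conditions of (iii), with $\sigma$ and $\sigma_P$ positive, the paired test has asymptotic size $2\Phi(-z_{\alpha/2}\sigma_P/\sigma)$. It is asymptotically exact for a constant effect, in agreement with Kapelner and Krieger (2014), and in general it is valid if and only if $\kappa(\tau)\ge0$.

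Both the efficiency of the design and the validity of the paired test therefore depend on the sign of $\kappa$. One might expect pairing nearby patients always to produce a nonnegative covariance. The next result shows that it does not.

**Theorem 4.** *Assume (C1)–(C3), and that the $A_i$ depend on the covariates only. Measure diameters in $\|\cdot\|_A$.*

*(i) If $S$ contains a connected set of diameter greater than 1, then there is a bounded function $g$ with $Eg(X)=0$ and $\kappa(g)<0$.*

*(ii) If $S$ has diameter at most 1, then $\nu=\mu\otimes\mu$ and $\sigma^2=\sigma_P^2=\sigma_S^2$ for all responses.*

Take $g$ from (i), let $e\sim N(0,s^2)$ be independent of $X$ with $s>0$, and consider
$$Y^{(1)}=Y^{(0)}=g(X)+e, \tag{3}$$
$$Y^{(1)}=g(X)/2+e,\qquad Y^{(0)}=-g(X)/2+e. \tag{4}$$
Under (3) we have $f=g$, so $\sigma^2>\sigma_S^2$. Under (4) we have $\theta=0$ and $\tau=g$, so $\sigma_P^2<\sigma^2$, and the paired test exceeds its level if $E\|X\|^p<\infty$.

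This applies to nonsingular normal covariates in every dimension and for every $\lambda$. For connected supports, the two parts of Theorem 4 cover all cases: either the design is asymptotically equivalent to simple randomization, or it is strictly worse for some responses.

## 4 An Exactly Solvable Example

The following example shows how large the two failures can be. Let $\gamma_N=\binom{2N}{N}4^{-N}$, which tends to zero as $N\to\infty$.

**Theorem 5.** *Consider the design of Kapelner and Krieger (2014) with $0<\lambda\le1/2$, and let $p=2(N-1)$ with $N\ge2$. There are a bounded $X$, with a density and identity covariance matrix, and a nonzero function $g$ with values in $\{-1,0,1\}$ and mean zero, such that*
$$\kappa(g)=(2\gamma_N-1)Eg^2(X).$$
*Consequently, as $s\to0$, the ratio $\sigma^2/\sigma_S^2$ under (3) tends to $2(1-\gamma_N)$, and the asymptotic size of the paired test under (4) tends to $2\Phi(-z_{\alpha/2}\sqrt{2\gamma_N})$. The latter also holds for the Wald test of Kapelner and Krieger (2014) that combines the pairs with the reservoir.*

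Hence the constant 2 in (1) cannot be improved, and no bound below 1 holds for the size of the paired test. Table 1 evaluates the formulas. The example is built to be extreme and does not represent typical trial data. The interval based on (2) has the correct asymptotic coverage in every row.

**Table 1.** Limits in Theorem 5.

| $p$ | $\gamma_N$ | $\sigma^2/\sigma_S^2$ under (3) | size of the 5% paired test under (4) |
|---|---|---|---|
| 2 | 0.375 | 1.250 | 0.090 |
| 4 | 0.313 | 1.375 | 0.121 |
| 10 | 0.226 | 1.549 | 0.188 |
| 20 | 0.168 | 1.664 | 0.256 |
| $\to\infty$ | 0 | 2 | 1 |

## 5 Distances Learned from All Responses

Condition (C2) forbids using the responses of patients still in the reservoir. If they are used, a patient's assignment can influence the choice of that patient's partner. For bounded data, this influence is negligible when the distance is a smooth function of sample moments.

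**Theorem 6.** *Assume (C1), that the responses are bounded, and that $X$ has a bounded density with bounded support. For $i\ge2$ let*
$$A_i=\psi\Big\{\frac1{i-1}\sum_{j<i}h(X_j,\varepsilon_j,Y_j)\Big\},$$
*with no initial period. Here $h$ is a bounded vector-valued function, and $\psi$ is a Lipschitz map into the symmetric matrices with eigenvalues in $[c,1/c]$ for some $c>0$. Then $A_i$ converges almost surely to a nonrandom $A$, and the conclusions of Theorems 1–3 hold.*

## 6 Recommendations and Discussions

After matching on the fly, we recommend $\widehat\theta$ with the variance estimator (2). It requires no regression fit and no knowledge of $\nu$, and it is consistent under arbitrary effect heterogeneity. The block length $b=\lceil\sqrt n\,\rceil$ satisfies the conditions of Theorem 3.

If a guarantee against loss of efficiency is required, a fixed caliper is unsuitable. One can shrink the caliper as in Morrison (2025), or pair patients within fixed cells as in Zhao and Zhou (2022).

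Our results are asymptotic, and we have not studied the choice of $b$ in small trials. We do not cover purely discrete covariates or singular limits $A$. Theorem 6 allows response-based weights of the kind proposed by Kapelner and Krieger (2023), but not their resampled caliper.

# Supplementary Material

## Technical Proofs

Except in the construction for Theorem 5, we change coordinates linearly so that $A=I$. Constants $C$ may change from line to line.

### Proof of Theorem 1

This proof uses (C2) only through the convergence of $A_i$ and the independence of $X_i$ from all earlier data.

Let $\mathcal S$ be the collection of subsets of $S$ whose points are pairwise at least $1/2$ apart. Viewed as counting measures with the vague topology, these sets form a compact metrizable space. Each has at most $M_L=(4L+1)^p$ points in a ball of radius $L$.

For $\xi\in\mathcal S$ and $x\in S$, let $T_B(\xi,x)$ be the reservoir obtained from $\xi$ when $x$ arrives and the norm $\|\cdot\|_B$ is used. Put $T=T_I$, and let $P(\xi,\cdot)$ be the distribution of $T(\xi,X)$. We use the following removal property repeatedly.

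**(R)** If $y\in\xi$ and $\|x-y\|<1/4$, then $T(\xi,x)=\xi\setminus\{y\}$. Such an arrival has positive probability.

By (C3), there is a vector $v\neq0$ such that any Borel set meeting each line parallel to $v$ in at most two points is $\mu$-null. Put $\ell(x)=v^Tx$, and call $\xi$ *regular* if $\ell$ is injective on $\xi$.

For regular $\xi$, almost every $x$ is neither at distance exactly 1 from a point of $\xi$ nor equidistant from two such points. At such $(I,\xi,x)$, both $T_B(\xi,x)$ and the partner of $x$, if any, are jointly continuous in $(B,\xi,x)$. Moreover, $T(\xi,X)$ is almost surely regular.

A *stationary law* is a probability measure $\pi$ on $\mathcal S$ that is carried by regular sets and satisfies $\pi P=\pi$. A *chain* is a finite sequence in $S$ whose consecutive points are less than 1 apart.

**Lemma 1.** *If any two points of $S$ are joined by a chain, there is at most one stationary law.*

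*Proof.* Suppose there are two. The normalized positive and negative parts of their difference are then mutually singular stationary laws $\pi$ and $\pi'$.

Run two reservoirs $(\xi,\xi')$ with the same arrivals, starting from $\pi\otimes\pi'$. The time averages of their joint law have a subsequential limit $\Gamma$, with marginals $\pi$ and $\pi'$. The update is continuous at $\Gamma\otimes\mu$-almost every point, so $\Gamma$ is invariant for the coupled process.

Call the points of $\xi\triangle\xi'$ *discrepancies*. Almost surely, an arrival $x$ has one of the following effects, up to interchanging the copies.

1. It is unmatched in both copies, or is matched to the same point in both. The discrepancies are unchanged.
2. It is matched to $y$ in $\xi$ and unmatched in $\xi'$. Then $y\notin\xi'$, and the discrepancy $y$ is replaced by $x$.
3. It is matched to $y$ in $\xi$ and to $y'\ne y$ in $\xi'$, with $\|x-y\|\le\|x-y'\|$. Then $y\notin\xi'$. If $y'\in\xi$, the discrepancy $y$ is replaced by $y'$. If $y'\notin\xi$, both discrepancies disappear, which we call an *annihilation*.

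All points involved lie within distance 1 of $x$. The number of discrepancies in the ball of radius $L$ about the origin is bounded, so its expected change under $\Gamma$ is zero. If $\|x\|\le L-1$, this number falls by 2 at an annihilation and is otherwise unchanged. For other $x$ it rises by at most 1. Therefore
$$2\,{\rm pr}(\text{annihilation},\ \|X\|\le L-1)\le{\rm pr}(\|X\|>L-1).$$
Letting $L\to\infty$ shows that annihilations almost surely never occur under $\Gamma$.

We next show that, from any regular pair with at least two discrepancies, an annihilation eventually occurs with positive probability. Let $z_0,\ldots,z_d$ be a chain with the fewest steps among those joining two distinct discrepancies. By (R), finitely many arrivals can remove all points common to both copies within distance 2 of this chain, without changing the discrepancies. A further arrival close to a point of the chain can then be matched only to discrepancies. If it is matched in both copies, an annihilation occurs.

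- Suppose $d\ge2$. An arrival $x$ close to $z_1$ is at distance less than 1 from both $z_0$ and $z_2$, so it is matched in at least one copy. Either an annihilation occurs, or one discrepancy is replaced by $x$. In the latter case one of $z_0,z_d$ survives and is joined to $x$ in at most $d-1$ steps.
- Suppose $d=1$ and $z_0,z_1$ belong to different copies. An arrival close to $z_0$ is matched in both copies, giving an annihilation.
- Suppose $d=1$ and they belong to the same copy. An arrival close to $z_0$ removes $z_0$ from that copy. It is either matched in the other copy, giving an annihilation, or added to it, giving the previous case.

Induction on $d$ proves the claim. Hence $\xi$ and $\xi'$ differ in at most one point, $\Gamma$-almost surely.

Choose a Borel set $H$ with $\pi(H)=1$ and $\pi'(H)=0$. By invariance, $\Gamma$-almost surely,
$$\xi\in H,\qquad P(\xi,H)=1,\qquad \xi'\notin H,\qquad P(\xi',H)=0.$$
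So the two sets differ in exactly one point. By (R), either $P(\xi,\{\xi'\})>0$ or $P(\xi',\{\xi\})>0$. Both contradict the display. ∎

For a stationary law $\pi$, take independent $\xi\sim\pi$ and $X\sim\mu$, and let $y$ be the partner of $X$ when it is matched. Define $\nu_\pi$ by
$$\int h\,d\nu_\pi=E\big[\{h(X,y)+h(y,X)\}\,1(X\text{ is matched})\big]. \tag{S1}$$
Let $\xi_i$ be the set of covariates in the actual reservoir after arrival $i$.

**Lemma 2.** *Almost surely, $\xi_i\in\mathcal S$ for all large $i$, and every subsequential limit $\pi$ of the empirical distributions of $\xi_1,\ldots,\xi_n$ is a stationary law. It is carried by sets whose points are at least 1 apart, and $\nu_n\to\nu_\pi$ weakly along the same subsequence.*

*Proof.* Choose $i_0$ after the initial period such that
$$\tfrac23\|z\|\le\|z\|_{A_i}\le\tfrac43\|z\|\qquad(i>i_0).$$
Call the patients present at time $i_0$ *early*. Any later entrant is more than $3/4$ away from every member present when it enters.

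While an early patient at $y$ remains, an arrival within $1/8$ of $y$ is within the caliper and is closer to $y$ than to any later entrant. It is therefore matched to an early patient. Such arrivals occur infinitely often, so all early patients eventually leave. Since $i_0$ can be taken arbitrarily large and $A_i\to I$, for every $\eta>0$ the members of $\xi_i$ are eventually at least $1-\eta$ apart. This gives the two separation statements.

Redefine $\xi_i=\varnothing$ at the finitely many times when it is not in $\mathcal S$. For bounded measurable $F$, the martingale strong law gives
$$\frac1n\sum_{i\le n}\Big\{F(\xi_{i-1},X_i)-\int F(\xi_{i-1},x)\,d\mu(x)\Big\}\to0\quad\text{almost surely}. \tag{S2}$$
We apply this simultaneously to a countable convergence-determining family and to the countably many functions used below. Along a subsequence with limit $\pi$, the empirical distribution of $(A_i,\xi_{i-1},X_i)$ then converges to $\delta_I\otimes\pi\otimes\mu$.

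To show that $\pi$ is carried by regular sets, fix an integer $L$ and a rational $\eta>0$. Let $k(\xi)$ count the pairs of distinct points of $\xi$, in the open ball of radius $L$ about the origin, whose $\ell$-values differ by less than $\eta$. Put
$$\omega(\eta)=\sup_t{\rm pr}(|\ell(X)-t|<\eta),\qquad \beta_L=\inf_{y\in S,\ \|y\|\le L}{\rm pr}(\|X-y\|<1/8).$$
Then $\omega(\eta)\to0$ as $\eta\to0$, because $\ell(X)$ has no atoms. Also $\beta_L>0$, by compactness.

For large $i$, the count $k$ can rise only if $\ell(X_i)$ is within $\eta$ of the $\ell$-value of a member in the ball. This event has conditional probability at most $M_L\omega(\eta)$, and the rise is at most $M_L$. If $k>0$, an arrival within $1/8$ of a chosen member of a counted pair lowers $k$. That event has conditional probability at least $\beta_L$. Since $k$ is bounded, (S2) gives
$$\limsup_n\frac1n\sum_{i\le n}1\{k(\xi_i)>0\}\le M_L^2\,\omega(\eta)/\beta_L .$$
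The set $\{k>0\}$ is open, so its $\pi$-measure obeys the same bound. Letting $\eta\to0$ and then $L\to\infty$ shows that $\pi$-almost every $\xi$ is regular.

We can now apply the continuous mapping theorem. Applied to $\xi_i=T_{A_i}(\xi_{i-1},X_i)$, it gives $\pi=\pi P$. Applied to the pair formed at arrival $i$, it gives $\nu_n\to\nu_\pi$. ∎

To finish the proof of Theorem 1, partition $S$ into classes of points joined by chains. There are countably many classes $\mathcal C$. Each is open and closed in $S$ and has positive measure, and distinct classes are at least 1 apart. Almost surely, an arrival in $\mathcal C$ interacts only with $\xi\cap\mathcal C$.

Thus, for any stationary $\pi$, the law of $\xi\cap\mathcal C$ is stationary for the covariate distribution $\mu(\cdot\mid\mathcal C)$, and it is unique by Lemma 1. The expression (S1) is a sum over classes of terms depending only on these laws. Hence $\nu_\pi$ is the same for all $\pi$. By Lemma 2 and compactness, $\nu_n$ converges almost surely to this common measure $\nu$.

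For all large $n$ and every $L$,
$$R_n\le M_L+\#\{i\le n:\|X_i\|>L\}. \tag{S3}$$
Therefore $R_n/n\to0$, and both marginals of $\nu$ are $\mu$.

Finally, the marginals of $\nu_n$ are dominated by the empirical distribution of $X_1,\ldots,X_n$. Writing $\|\cdot\|_n$ for the empirical $L^2$ norm, we have
$$|\kappa_n(g)-\kappa_n(g')|\le\|g-g'\|_n(\|g\|_n+\|g'\|_n).$$
The same inequality holds for $\kappa$ with the $L^2(\mu)$ norm. Approximating $g$ by bounded continuous $g'$ gives $\kappa_n(g)\to\kappa(g)$. ∎

### Proof of Theorem 2

We work with any pair $Z=(Z^{(1)},Z^{(0)})$ of mean-zero, square-integrable functions of a patient's covariates and potential responses. The design is left unchanged. The case of interest is $Z^{(t)}=Y^{(t)}-EY^{(t)}$.

Define $f$, $\tau$ and $\sigma^2$ as before with $Z$ in place of $Y$, and put
$$u(X)=4f^2(X)+2\,{\rm var}(Z^{(1)}\mid X)+2\,{\rm var}(Z^{(0)}\mid X).$$
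Then $Eu(X)+E\tau^2(X)=\sigma_S^2$. Let $Z_i$ be the component for the arm of patient $i$, and let $e_i$ be its deviation from the conditional mean for that arm given $X_i$. We have
$$W_i=2\varepsilon_iZ_i=\tau(X_i)+U_i,\qquad U_i=2\varepsilon_i\{f(X_i)+e_i\}.$$

Reveal the data in the following order. At arrival $i$, reveal $X_i$ and the matching decision. If a pair is completed, then reveal its coin and its potential responses. After arrival $n$, reveal the coins and potential responses of the reservoir members one at a time.

By (C2), each decision depends only on information already revealed. Induction therefore gives the following property.

**(F)** Given the revealed information, the unrevealed coins are fair, the unrevealed potential responses follow their conditional law given the patient's own covariates, and all of these are independent across coins and patients. Future patients are independent of them and of the revealed information.

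Consequently $\sum_iW_i$ is a sum of martingale differences of three kinds:

| difference | revealed | conditional variance |
|---|---|---|
| $\tau(X_i)$ | at arrival $i$ | $E\tau^2(X)$ |
| $U_i+U_j$ | when the pair $\{i,j\}$ is completed | $u(X_i)+u(X_j)-8f(X_i)f(X_j)$ |
| $U_j$ | at the end, for $j$ in the reservoir | $u(X_j)$ |

By Theorem 1, the sum of the conditional variances, divided by $n$, is
$$E\tau^2(X)+\frac1n\sum_{i\le n}u(X_i)-4\kappa_n(f)\ \longrightarrow\ \sigma^2. \tag{S4}$$

Put $G_i=2|Z_i^{(1)}|+2|Z_i^{(0)}|+|\tau(X_i)|$. These variables are independent, identically distributed and square-integrable. Each difference is bounded by $G_i$ or by $G_i+G_j$, and each patient appears in two differences. Also,
$$(G_i+G_j)^2\,1(G_i+G_j>a)\le4G_i^2\,1(G_i>a/2)+4G_j^2\,1(G_j>a/2).$$
So the Lindeberg condition holds.

A martingale array that satisfies the Lindeberg condition, and whose summed conditional variances converge in probability to a constant $\sigma^2$, converges in distribution to $N(0,\sigma^2)$ (Hall and Heyde, 1980, Corollary 3.1). Hence $n^{-1/2}\sum_iW_i\xrightarrow{d}N(0,\sigma^2)$.

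Applying this to $(Z^{(1)},0)$ and $(0,Z^{(0)})$ shows that the centred sum in each arm is $O_p(\sqrt n)$. Each arm has $n/2+O(R_n)$ patients. Thus each arm mean has error $O_p(n^{-1/2})$, and
$$\sqrt n(\widehat\theta-\theta)=n^{-1/2}\sum_iW_i+o_p(1). \tag{S5}$$
This proves the theorem. ∎

### Proof of Theorem 3

**Part (i).** Let $Q_n(Z)=n^{-1}\sum_B(\sum_{i\in B}W_i)^2$. Replacing population means by arm means changes each $W_i$ by $O_p(n^{-1/2})$, uniformly in $i$. Hence
$$|\widehat\sigma-Q_n^{1/2}|=O_p(\sqrt{b/n})=o_p(1),$$
and it suffices to show that $Q_n\to\sigma^2$.

Write $\sum_{i\in B}W_i=N_B+F_B+L_B$, where

- $N_B$ is the sum of $\tau(X_i)$ over $B$ and of $U_i+U_j$ over pairs contained in $B$;
- $F_B$ is the sum of $U_i$ over members of $B$ paired with a patient from an earlier block;
- $L_B$ is the sum of $U_i$ over members of $B$ who are in the reservoir at the end of $B$.

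Call the patients in the last two sums *split*. By (F), $N_B$ and $F_B$ are sums of martingale differences. The terms of $L_B$ are conditionally independent and centred at the end of $B$. Therefore
$$EN_B^2\le C|B|\,E\|Z\|^2,\qquad EF_B^2+EL_B^2=E\sum_{i\in B\text{ split}}u(X_i). \tag{S6}$$
It follows that $EQ_n(Z)\le C\,E\|Z\|^2$. Now $Q_n^{1/2}$ is a seminorm in $Z$, and $\sigma^2$ is continuous in $Z$ for the $L^2$ norm. By approximation we may therefore assume that $Z$ is bounded.

Let $s_n$ be the total number of split patients. It is at most twice the number appearing in the sums $L_B$. Let $i_1$ be a time after which $\xi_i\in\mathcal S$. Blocks ending before $i_1$ contribute at most $i_1$ such patients in total. Each later block contributes at most $M_L$, plus its number of arrivals with $\|X_i\|>L$. Thus
$$s_n\le2\big[i_1+(n/b+1)M_L+\#\{i\le n:\|X_i\|>L\}\big].$$
Letting $n\to\infty$ and then $L\to\infty$ gives $s_n/n\to0$ almost surely, and hence in mean. By (S6), the terms $F_B$ and $L_B$ are negligible.

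Expand $\sum_BN_B^2$ into squares and cross products of its bounded martingale differences. The cross products form a martingale, with increments equal to twice a difference times the preceding partial sum in its block. This martingale has second moment at most $Cnb$, so it is $o_p(n)$.

The sum of squares differs from the sum of conditional variances by $o_p(n)$. After division by $n$, the latter differs from the left side of (S4) by $O(s_n/n)$. Hence $Q_n\to\sigma^2$.

**Part (ii).** For a pair $\{i,j\}$ with difference $D$, we have $2(D-\theta)=W_i+W_j$. Put $Q_n'=n^{-1}\sum_{\rm pairs}(W_i+W_j)^2$. Since $Q_n'\le2n^{-1}\sum_iW_i^2$, the same approximation allows us to assume that $Z$ is bounded.

Just before the pair's coin is revealed, the conditional mean of $(W_i+W_j)^2$ is
$$u(X_i)+u(X_j)-8f(X_i)f(X_j)+\{\tau(X_i)+\tau(X_j)\}^2 .$$
The martingale law of large numbers and Theorem 1 give $Q_n'\to\sigma^2+\kappa(\tau)$.

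Let $\mathcal R$ be the final reservoir. Then
$$2m(\bar D-\theta)=\sum_iW_i-\sum_{j\in\mathcal R}U_j-\sum_{j\in\mathcal R}\tau(X_j). \tag{S7}$$
Since $R_n/n\to0$, the Cauchy–Schwarz inequality shows that $\bar D\to\theta$ in probability. As $m/n\to1/2$, it follows that $\widehat\sigma_P^2=Q_n'+o_p(1)$.

**Part (iii).** By (F), the second sum in (S7) has conditional second moment $\sum_{j\in\mathcal R}u(X_j)$. This is $o_p(n)$, because $u(X)$ is integrable and $R_n/n\to0$.

If $X$ is bounded, then $R_n$ is eventually bounded and $\max_{i\le n}|\tau(X_i)|=o_p(\sqrt n)$. If $E\|X\|^p<\infty$, taking $L=\eta n^{1/(2p)}$ in (S3) and then letting $\eta\to0$ gives $R_n=o_p(\sqrt n)$. Under either hypothesis of (iii), the third sum is therefore $o_p(\sqrt n)$. Comparison with (S5) finishes the proof. ∎

### Proof of Theorem 4

**Part (i).** Let $\pi$ be a stationary law, and put $r(h)=E_\pi\sum_{y\in\xi}h(y)$. Let $V$ be an open ball of radius $1/8$ centred in $S$. By (R), an arrival in $V$ is matched to the reservoir point in $V$, if there is one. Thus, for bounded $g$ and $h$ vanishing outside $V$, (S1) gives
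$$\int g(x)h(x')\,d\nu=\mu(g)r(h)+r(g)\mu(h). \tag{S8}$$

Suppose that $\kappa(g)\ge0$ for all bounded $g$ with mean zero. Since $\kappa(g)=\kappa\{g-\mu(g)\}+\mu(g)^2$, the form $\kappa$ is then nonnegative on all bounded functions.

If $g$ vanishes outside $V$ and $\mu(g)=0$, then $\kappa(g)=0$ by (S8). The Cauchy–Schwarz inequality for the form $\kappa$ now gives $\int g(x)h(x')\,d\nu=0$ for every bounded $h$. With $(X,X')\sim\nu$, this says that
$$\bar h(x)=E\{h(X')\mid X=x\}$$
is almost everywhere constant on $V$.

Two such balls whose centres are less than $1/8$ apart overlap in a set of positive measure. The constant is therefore the same for all centres in a connected subset $\Lambda$ of $S$.

Take $\Lambda$ with diameter greater than 1. Choose $y,z\in\Lambda$ and balls $H$ and $H'$ about them, of radius below $1/8$ and more than 1 apart. Let $h=1_H$. Partners are within distance 1, so $\bar h=0$ almost everywhere on $H'$. Hence $\bar h=0$ almost everywhere on $H$, and $\nu(H\times H)=0$.

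On the other hand, (S8) gives $\nu(H\times H)=2\mu(H)r(1_H)$. From any regular $\xi$, with positive probability successive arrivals remove the finitely many points within distance 2 of $y$, and the next arrival falls in $H$ and joins the reservoir. By stationarity, $r(1_H)>0$. This is a contradiction.

**Part (ii).** Almost every arrival is at distance less than 1 from any given point of $S$. The equal mixture of the empty set and a singleton with law $\mu$ is therefore stationary. For this law, (S1) gives $\nu=\mu\otimes\mu$. Thus $\kappa(f)=\kappa(\tau)=0$. ∎

### Proof of Theorem 5

When ${\rm var}(X)=I$, the limiting design matches within squared Euclidean distance $2q$. Here $q<p$, because $\lambda\le1/2$ and the median of $\chi_p^2$ is below its mean. Choose $\rho$ with
$$q(N-1)/N<\rho^2<q.$$

Split $\mathbb R^p$ into two orthogonal subspaces of dimension $N-1$. In each, place the $N$ vertices of a centred regular simplex of circumradius $\rho$. Call these the positive and negative classes. The squared distance is $2\rho^2<2q$ between classes, and $2\rho^2N/(N-1)>2q$ between distinct vertices of the same class. The uniform law on the $2N$ vertices has mean zero and covariance matrix $(\rho^2/p)I$.

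Replace each vertex by the uniform law on a ball about it, all with the same radius. Take the radius small enough that these strict inequalities persist, each ball has diameter below the caliper, and the covariance matrix is $aI$ with $a<1$.

Mix this distribution, with weight $1-w$, with the uniform law on a distant spherical shell centred at the origin. Take the shell farther than the caliper from all the balls, with covariance matrix $a'I$ and $a'>1$. Choose $w\in(0,1)$ so that $(1-w)a+wa'=1$. This defines $X$. Let $g$ be $1$ on the positive balls, $-1$ on the negative balls and $0$ on the shell.

Take a stationary law from Lemma 2. By its separation property, each ball contains at most one reservoir point, and the occupied balls all belong to one class. Let $K=\sum_{y\in\xi}g(y)$. Given an arrival in one of the balls, $K$ moves up by one with probability $(N-K)/(2N)$, and otherwise moves down by one. This is the Ehrenfest chain, so
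$$N+K\sim{\rm Binomial}(2N,1/2),\qquad {\rm pr}(K=0)=\gamma_N.$$

Such an arrival is matched to the opposite class with probability ${\rm pr}(K\ne0)/2=(1-\gamma_N)/2$. Its total probability of being matched is $1/2$, since $|K|$ has zero mean change. So it is matched within its own class with probability $\gamma_N/2$. By (S1),
$$\kappa(g)=2(1-w)\Big\{\frac{\gamma_N}2-\frac{1-\gamma_N}2\Big\}=(2\gamma_N-1)Eg^2(X).$$

Under (3), Theorem 2 gives
$$\sigma_S^2=4Eg^2(X)+4s^2,\qquad \sigma^2=8(1-\gamma_N)Eg^2(X)+4s^2.$$
Under (4), Theorems 2 and 3 give
$$\sigma^2=Eg^2(X)+4s^2,\qquad \sigma_P^2=2\gamma_NEg^2(X)+4s^2.$$
Letting $s\to0$ gives the stated limits.

It remains to treat the combined test. Let $S_D^2=\widehat\sigma_P^2/n$. Let $\Delta$ be the difference in means within the reservoir, and $S_R^2$ its pooled variance estimate. If the reservoir has at least two patients in each arm, the statistic of Kapelner and Krieger (2014) is
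$$\frac{\bar D/S_D+\Delta S_D/S_R^2}{(1+S_D^2/S_R^2)^{1/2}}.$$
Otherwise it is $\bar D/S_D$.

The reservoir size is eventually bounded, so $\Delta=O_p(1)$. Given the covariates and assignments, the residual sum of squares in the reservoir is $s^2$ times a noncentral chi-squared variable with at least two degrees of freedom. Hence $1/S_R^2=O_p(1)$ for fixed $s>0$. Since $S_D=O_p(n^{-1/2})$, the statistic equals $\bar D/S_D+o_p(1)$. ∎

### Proof of Theorem 6

We use the original coordinates. Reservoir members are more than $\sqrt c$ apart, so their number is bounded by a constant $M$. Define $\widetilde A_i$ like $A_i$, but with the terms $h$ of current reservoir members replaced by zero. Then $\widetilde A_i$ depends only on pairs already completed, and $\|A_i-\widetilde A_i\|\le C/i$.

Call arrival $i$ *doubtful* if, for some reservoir point $y$ or some distinct reservoir points $y,y'$,
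$$\big|\|X_i-y\|_{\widetilde A_i}^2-1\big|\le C_1/i\qquad\text{or}\qquad\big|\|X_i-y\|_{\widetilde A_i}^2-\|X_i-y'\|_{\widetilde A_i}^2\big|\le C_1/i .$$
Because $S$ is bounded, we can choose $C_1$ so that $A_i$ and $\widetilde A_i$ give the same decision at every arrival that is not doubtful.

The first inequality defines a shell of volume $O(1/i)$. The second defines a slab of width $O(1/i)$, since $\|\widetilde A_i(y-y')\|\ge c^{3/2}$. The density is bounded and has bounded support, so arrival $i$ is doubtful with conditional probability at most $C/i$. The number $d_n$ of doubtful arrivals up to time $n$ therefore satisfies $Ed_n=O(\log n)$. Also $d_n/n\to0$ almost surely, by Kronecker's lemma.

Modify the order of revelation as follows. At a doubtful arrival, reveal the coins and potential responses of all reservoir members before making the decision, and call these patients *exposed*. Every decision again depends only on revealed information, so (F) holds. At most $2Md_n$ patients are exposed or paired with an exposed patient.

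Let $h_0(x)$ be the mean of $h$ given $X=x$ under a fair assignment. The terms $h(X_j,\varepsilon_j,Y_j)-h_0(X_j)$, added within each pair that is unexposed at completion, are bounded martingale differences. The omitted terms total $O(M+d_n)$. Hence the sample mean of $h$ tends to $Eh_0(X)$ almost surely, and $A_i\to\psi\{Eh_0(X)\}$. The proof of Theorem 1 now applies as written.

In the proofs of Theorems 2 and 3, $Z$ is now bounded. From each martingale and each reservoir sum, omit the terms $U_i$ of patients already exposed at that time and of their partners. By (F), the remaining terms have the conditional moments used in those proofs.

The omissions change the total sum and the sum of conditional variances by $O_p(\log n)$. They change the block sums by amounts whose absolute values total $O_p(\log n)$, so they change $Q_n^{1/2}$ by $O_p(n^{-1/2}\log n)$. They change $Q_n'$ by $O_p(n^{-1}\log n)$. All these errors are negligible, and the conclusions follow. ∎
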